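\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Ker}{\operatorname{Ker}}

\title{Equivariant bifurcation without slices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E07, 58E09, 58D19}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the equivariant bifurcation theorem of R.~G.~Bettiol, P.~Piccione and G.~Siciliano. A single minimization reduces the problem to a family of functions on a fixed Euclidean space, which is then treated by an elementary deformation. The argument uses no connection, slice theorem, degree theory or Conley index theory, and it does not rely on the theorem of J.~Smoller and A.~Wasserman.
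\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a variational problem has a Lie group of symmetries, its solutions come in orbits, and a bifurcation result is of interest only if it produces new orbits. The standard example is that of constant mean curvature hypersurfaces, which can be moved by ambient isometries. For a path of solutions fixed by the whole group, a bifurcation criterion was found by J.~Smoller and A.~Wasserman~\cite{SW}. It was extended by R.~G.~Bettiol, P.~Piccione and G.~Siciliano~\cite[Thms~4.3 and~4.5]{BPS} to solutions with non trivial orbits, for actions on Banach manifolds that are merely continuous. Our purpose is to prove the latter result directly.

We first state it informally; the precise version is Theorem~\ref{thm:main}. Let a compact Lie group $G$ act continuously by diffeomorphisms on a Banach manifold $\mathcal M$, and let $x_\lambda$, $\lambda\in[a,b]$, be a path of critical points of $G$-invariant functionals $\ff_\lambda$, with Fredholm Hessians of finite Morse index. New critical orbits branch off at some instant in $\left]a,b\right[$ provided that:
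\begin{itemize}
\item all the $x_\lambda$ have the same isotropy group $K$;
\item at $\lambda=a$ and $\lambda=b$, the Hessian degenerates only along the orbit;
\item the Morse indices of $x_a$ and $x_b$ differ, or $K$ is nice and its representations on the two negative eigenspaces are inequivalent.
\end{itemize}
Non compact groups are allowed if they act properly or isometrically. The invariant connection assumed in \cite{BPS} is not needed.

The proof in \cite{BPS} builds a slice from the exponential map of that connection, with the help of invariant complements and a degree argument. It then appeals to a nonlinear version of the theorem of \cite{SW}, which rests in turn on a Lyapunov--Schmidt reduction and on the equivariant Conley index. That index is also the tool in later work on critical orbits \cite{GKS} and on strongly indefinite functionals \cite{IJSW}. See also \cite{Lu} for an approach through splitting theorems, and \cite{GPW} for finite groups.

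Our main point is to reduce to finite dimensions \emph{before} dealing with the orbits, and to do so without splitting the Banach space. Averaging over the group gives one $K$-equivariant map $p$ into a Euclidean space $V$, which is differentiable along orbits although the action is not. We then consider
\[
h_\lambda(v)=\min_{y\text{ near }x_\lambda}\Big(\ff_\lambda(y)-\ff_\lambda(x_\lambda)+\tfrac12|p(y)-p(x_\lambda)-v|^2\Big)+\tfrac12|A_\lambda^*v|^2,\qquad v\in V,
\]
where $A_\lambda$ is the derivative of $p$ along the orbit of $x_\lambda$. Since $p$ need not be a submersion, the same $V$ serves for all $\lambda$, and there are no moving slices or eigenspaces to trivialize. The last term does the job of the slice: comparing a minimizer with its translates shows that nonzero critical points of $h_\lambda$ give new critical orbits. What remains is a statement about functions on a ball, which we prove using one step of gradient descent.

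The ingredients are classical. The minimum above is a variant of the envelope of Moreau~\cite{Moreau}, and quadratic gauge-fixing terms are common in gauge theory. Making a linearization invertible by adding a finite rank term is familiar from Simon~\cite{Simon}, and smoothing along orbits is due to G\aa rding~\cite{Garding}. Proposition~\ref{prop:finite} is a known case of Conley's continuation principle~\cite{Conley}, used for the same purpose in \cite{SW}; our proof works with explicit pairs of the type introduced by Gromoll and Meyer~\cite{GM}, see also \cite{Chang}. What we contribute is the way in which these are combined.

Some standing assumptions are stated informally in \cite{BPS}. We spell them out in Subsection~\ref{sub:setup}, and compare the two formulations in Section~\ref{sec:hyp}, which also contains two counter-examples. Section~\ref{sec:finite} treats the finite-dimensional problem, Section~\ref{sec:avg} constructs the map $p$, and Section~\ref{sec:main} proves the theorem. Appendix~\ref{app} justifies a differentiation under the integral sign.

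\section{Isolated critical points in finite dimensions}\label{sec:finite}

Let $V$ be a finite-dimensional orthogonal representation of a compact Lie group $K$. We write $S^V$ for the unit ball of $V$ with its boundary collapsed to a point. As usual, $X/\emptyset$ means $X$ with a base point added.

\begin{prop}\label{prop:finite}
Let $h_\lambda$, $\lambda\in[a,b]$, be $K$-invariant $\mathcal C^2$ functions on a ball centered at $0\in V$, with $h_\lambda(0)=0$ and $\nabla h_\lambda(v)$ continuous in $(\lambda,v)$. Suppose that $0$ is the only critical point of each $h_\lambda$, and that it is nondegenerate for $\lambda=a,b$, with negative eigenspaces $V_a^-$ and $V_b^-$. Then $S^{V_a^-}$ and $S^{V_b^-}$ are $K$-homotopy equivalent.
\end{prop}

\begin{proof}
Write $v=v_++v_-$ according to the positive and negative eigenspaces of $\dd^2h_a(0)$. For small $v\ne0$, the gradients of $h_a$ and of $|v_+|^2-|v_-|^2$ both have positive inner product with $v_+-v_-$. After shrinking the ball, we may therefore prolong the family by the segment joining these two functions. Doing the same at $b$, we can assume that $h_a$ and $h_b$ are quadratic forms of this type.

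Let $D_1\subset D_2\subset D_3$ be closed balls in the domain, centered at $0$, of radii $r,2r,3r$. Let $\beta$ be a smooth non-increasing function of $|v|$, equal to $1$ near $0$ and to $-1$ outside $D_1$. Choose $\varepsilon>0$ such that, for all $\lambda$,
\begin{equation}\label{eq:eps}
\varepsilon|\nabla\beta|<|\nabla h_\lambda|\quad\text{on }D_3\setminus\{0\},
\end{equation}
and set
\[
X_\lambda=D_3\cap\{h_\lambda\le\varepsilon\beta\},\qquad Y_\lambda=D_3\cap\{h_\lambda\le-\varepsilon\},\qquad I_\lambda=X_\lambda/Y_\lambda.
\]
Since $X_\lambda\setminus Y_\lambda\subset D_1$, replacing $D_3$ by $D_1$ or $D_2$ does not change $I_\lambda$.

We show that the $K$-homotopy type of $I_\lambda$ is locally constant. Fix $\lambda$, put $\Phi_t(v)=v-t\nabla h_\lambda(v)$, and let $u_\mu$ stand for either $h_\mu-\varepsilon\beta$ or $h_\mu+\varepsilon$. There are $\tau>0$ and a neighborhood $J$ of $\lambda$ such that, for $0<t\le\tau$, we have $\Phi_t(D_j)\subset D_{j+1}$, $j=1,2$, and
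\begin{equation}\label{eq:push}
v\in D_2,\quad \mu\in J,\quad u_\mu(v)\le0\quad\Longrightarrow\quad u_\mu(\Phi_t(v))<0.
\end{equation}
Indeed, counter-examples to \eqref{eq:push} with $t\to0$ and $\mu\to\lambda$ would accumulate at a point $v$ with $u_\lambda(v)=0$ and, by the mean value theorem, $\langle\nabla u_\lambda(v),\nabla h_\lambda(v)\rangle\le0$. The first condition gives $v\neq0$, and then the second contradicts \eqref{eq:eps}.

By compactness, after shrinking $J$ we also have that $u_\mu(v)\le0$ implies $u_\nu(\Phi_\tau(v))<0$, for all $\mu,\nu\in J$ and $v\in D_2$. Hence $\Phi_\tau$ induces $K$-maps $I_\mu\to I_\nu$ and $I_\nu\to I_\mu$. By \eqref{eq:push}, both composites are homotopic to the identity through $\Phi_t\circ\Phi_t$, $0\le t\le\tau$. It follows that $I_a$ and $I_b$ are $K$-homotopy equivalent.

Finally, shrinking $v_+$ to $0$ neither increases $h_a$ nor decreases $\beta$, so it deforms $(X_a,Y_a)$ onto its intersection with $V_a^-$. By \eqref{eq:eps}, the function $|v|^2+\varepsilon\beta(v)$ increases along rays, so it is positive; in particular, $\varepsilon<r^2$. The intersection is thus the whole ball $D_3\cap V_a^-$, paired with its shell $\{|v|^2\ge\varepsilon\}$. Therefore $I_a\simeq S^{V_a^-}$, and likewise $I_b\simeq S^{V_b^-}$.
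\end{proof}

\section{Averaged maps for continuous actions}\label{sec:avg}

\subsection{Variational setup}\label{sub:setup}
Let $B_2\subset B_0\subset H$ be continuous dense inclusions of real Banach spaces, where $H$ is a Hilbert space with inner product $\langle\cdot,\cdot\rangle$. Our standing assumptions are the following.
\begin{itemize}
\item[(S1)] $\mathcal M$ is a smooth manifold modeled on $B_2$, on which a (second countable) Lie group $G$ acts continuously by diffeomorphisms $\phi_g(y)=g\cdot y$.
\item[(S2)] $\ff_\lambda\colon\mathcal M\to\R$, $\lambda\in[a,b]$, are $G$-invariant $\mathcal C^2$ functionals, and $x_\lambda$ is a continuous path with $\dd\ff_\lambda(x_\lambda)=0$. The maps $g\mapsto g\cdot x_\lambda$ are differentiable, and all the $x_\lambda$ have the same compact isotropy group $K$.
\item[(S3)] The path lies in a chart $U\subset B_2$, in which $\dd\ff_\lambda(y)\xi=\langle T_\lambda(y),\xi\rangle$ for a continuous path of $\mathcal C^1$ maps $T_\lambda\colon U\to B_0$. That is, $T_\lambda(y)$ and $\dd T_\lambda(y)$ are continuous in $(\lambda,y)$.
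\item[(S4)] The local action on $U$ lifts to a continuous local action by diffeomorphisms $(y,e)\mapsto(g\cdot y,\rho_g(y)e)$ on $U\times B_0$, with $\rho_g(y)$ linear and $\langle\rho_g(y)e,\dd\phi_g(y)\xi\rangle=\langle e,\xi\rangle$. Thus $T_\lambda$ is equivariant.
\end{itemize}
Put $L_\lambda=\dd T_\lambda(x_\lambda)\colon B_2\to B_0$. The Hessian $Q_\lambda(\xi)=\langle L_\lambda\xi,\xi\rangle$ is invariant under the isotropy representation $\pi_\lambda(k)=\dd\phi_k(x_\lambda)$ of $K$. Let $N_\lambda\subset B_2$ be the span of the eigenvectors of $L_\lambda$ with eigenvalue $\le0$. Our last assumption is:
\begin{itemize}
\item[(S5)] $L_\lambda$ is Fredholm of index zero, $N_\lambda$ is $\pi_\lambda$-invariant, and $\dim N_\lambda$ is finite and equals the Morse index, nullity included. That is, $Q_\lambda$ is not $\le0$ on any subspace of larger dimension.
\end{itemize}
The restriction of $\pi_\lambda$ to $N_\lambda$ is the \emph{negative isotropy representation} $\pi_\lambda^-$.

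If $V$ is a Euclidean space, an \emph{adjoint} of a linear map $P\colon B_2\to V$ is a map $P^*\colon V\to B_0$ with $\langle P^*v,\xi\rangle=\langle v,P\xi\rangle$. In the same sense, (S4) gives $\dd\phi_g(y)$ the adjoint $\dd\phi_g(y)^*=\rho_{g^{-1}}(g\cdot y)$ on $B_0$.

\subsection{Positive operators}
Call a bounded operator $S\colon B_2\to B_0$ \emph{positive} if it is a symmetric isomorphism and $\langle S\xi,\xi\rangle>0$ for $\xi\ne0$. Although such a form need not be coercive on $B_2$, positivity is an open condition; compare~\cite{Lax}.

\begin{lem}\label{lem:pos}
If $S$ is positive, $S'$ is symmetric and $\|S^{-1}S'-1\|<1$, then $S'$ is positive.
\end{lem}

\begin{proof}
The binomial series gives an invertible square root $R$ of $S^{-1}S'$. Like $S^{-1}S'$, it is symmetric for the form $\langle S\,\cdot,\cdot\rangle$. Hence $\langle S'\xi,\xi\rangle=\langle SR\xi,R\xi\rangle$.
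\end{proof}

\subsection{Averaging}
Let $\mathfrak g$ and $\mathfrak k$ be the Lie algebras of $G$ and $K$. Fix an $\mathrm{Ad}(K)$-invariant complement $\mathfrak m$ of $\mathfrak k$ in $\mathfrak g$, with an invariant inner product.

\begin{prop}\label{prop:p}
There are a finite-dimensional orthogonal representation $V$ of $K$, and a $K$-equivariant $\mathcal C^1$ map $p$ from a neighborhood of the path $x_\lambda$ to $V$, such that:
\begin{itemize}
\item[(a)] $\dd p(y)$ has an adjoint, which is of class $\mathcal C^1$ in $y$;
\item[(b)] $A(y)\zeta=\frac{\dd}{\dd t}\big|_{t=0}\,p(\exp(t\zeta)\cdot y)$ exists and defines a linear map $A(y)\colon\mathfrak m\to V$, continuous in $y$;
\item[(c)] with $P_\lambda=\dd p(x_\lambda)$, the operator $S_\lambda=L_\lambda+P_\lambda^*P_\lambda$ is positive for all $\lambda$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $\mu\in[a,b]$, and drop it from $N_\mu$, $Q_\mu$ and $\pi_\mu$. Let $\Pi\colon B_2\to N$ be the $H$-orthogonal projection. As $L_\mu N\subset N$, each $\xi-\Pi\xi$ is $Q$-orthogonal to $N$. Since $Q$ and $N$ are invariant, the average $\overline\Pi=\int_K\pi(k)^{-1}\Pi\,\pi(k)\,\dd k$ is a projection onto $N$ with the same property. By (S5), $Q$ is then positive definite on $\Ker\overline\Pi$. Give $N$ a $K$-invariant Euclidean norm so large that $Q+|\cdot|^2$ is positive definite on $N$. Then
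\begin{equation}\label{eq:Qpos}
Q(\xi)+|\overline\Pi\xi|^2>0\qquad\text{for all }\xi\in B_2\setminus\{0\}.
\end{equation}

Let $W$ be a compact neighborhood of $1\in G$ with $W\cdot x_\lambda\subset U$ for all $\lambda$. Let $\theta\geq0$ be smooth, supported in the interior of $W$, and of integral $1$ for a right Haar measure. On the $K$-invariant open set $\{y:WK\cdot y\subset U\}$, define the $K$-equivariant map
\[
q(y)=\int_K\int_G\theta(g)\,\pi(k)^{-1}\,\Pi(gk\cdot y)\,\dd g\,\dd k\ \in N.
\]
Differentiating under the integral sign (Appendix~\ref{app}), we see that $q$ is $\mathcal C^1$ and satisfies (a), with
\begin{equation}\label{eq:adj}
\dd q(y)^*v=\int_K\int_G\theta(g)\,\dd\phi_{gk}(y)^*\,\Pi^*\pi(k)v\,\dd g\,\dd k.
\end{equation}
For $\gamma$ near $1$, a change of variable shows that $q(\gamma\cdot y)$ is given by the same integral as $q(y)$, with $\theta(g)$ replaced by $\theta(gk\gamma^{-1}k^{-1})$. Hence $q$ satisfies (b).

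As the support of $\theta$ shrinks to $1$, \eqref{eq:adj} shows that $\dd q(x_\mu)^*$ converges in norm to an adjoint of $\overline\Pi$. The operator $L_\mu+\overline\Pi{}^*\overline\Pi$ is Fredholm of index zero, so it is positive by \eqref{eq:Qpos}. By Lemma~\ref{lem:pos}, we can therefore fix $\theta$ such that $L_\lambda+\dd q(x_\lambda)^*\dd q(x_\lambda)$ is positive for $\lambda=\mu$, and then for all $\lambda$ in a neighborhood of $\mu$.

Cover $[a,b]$ by finitely many such neighborhoods, and let $p=(q_1,\dots,q_l)$ collect the corresponding maps. Each further component adds a nonnegative operator of finite rank, which preserves positivity. This proves (c).
\end{proof}

\section{Equivariant bifurcation}\label{sec:main}

\begin{defin}
\emph{Equivariant bifurcation} occurs at $\lambda_*$ if there are $\lambda_n\to\lambda_*$ and critical points $z_n\to x_{\lambda_*}$ of $\ff_{\lambda_n}$ with $z_n\notin G\cdot x_{\lambda_n}$.
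\end{defin}

Following \cite{SW}, we call $K$ \emph{nice} if two orthogonal representations $V_1,V_2$ of $K$ are equivalent whenever $S^{V_1}$ and $S^{V_2}$ are $K$-homotopy equivalent.\footnote{If this is only required of complex representations, the real case follows: $S^{V\otimes\mathbb C}=S^V\wedge S^V$, and a real representation is determined by its complexification.} We call the action \emph{isometric} if there is a continuous distance $d$ on $U$, not necessarily inducing the topology, such that $d(g\cdot y,g\cdot z)=d(y,z)$ whenever all four points lie in $U$.

\begin{teo}\label{thm:main}
Under {\rm(S1)--(S5)}, suppose that:
\begin{itemize}
\item[(a)] $\Ker L_\lambda=T_{x_\lambda}(G\cdot x_\lambda)$ for $\lambda=a,b$;
\item[(b)] either $\dim N_a\ne\dim N_b$, or $K$ is nice and $\pi_a^-$, $\pi_b^-$ are inequivalent;
\item[(c)] the action is proper (e.g., $G$ is compact) or isometric.
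\end{itemize}
Then equivariant bifurcation occurs at some $\lambda_*\in\left]a,b\right[$.
\end{teo}

\begin{proof}
\emph{Step 1: the reduced functions.}
With $p$ as in Proposition~\ref{prop:p}, set
\[
F_\lambda(y,v)=\ff_\lambda(y)-\ff_\lambda(x_\lambda)+\tfrac12|p(y)-p(x_\lambda)-v|^2.
\]
The differential of $F_\lambda$ in $y$ is represented by the $\mathcal C^1$ map
\[
\Psi_\lambda(y,v)=T_\lambda(y)+\dd p(y)^*\big(p(y)-p(x_\lambda)-v\big)\in B_0,
\]
which has $\Psi_\lambda(x_\lambda,0)=0$ and $\partial_y\Psi_\lambda(x_\lambda,0)=S_\lambda$. By compactness of $[a,b]$, there is $\delta>0$ such that $\|S_\lambda^{-1}\partial_y\Psi_\lambda(y,v)-1\|\le\frac12$ whenever $\|y-x_\lambda\|<\delta$ and $|v|<\delta$. By Lemma~\ref{lem:pos}, $F_\lambda(\cdot,v)$ is then strictly convex on the ball $\|y-x_\lambda\|<\delta$.

From now on, $v$ ranges over a small ball, independent of $\lambda$. By the Implicit Function Theorem, $F_\lambda(\cdot,v)$ has a critical point $y_\lambda(v)$ with $\|y_\lambda(v)-x_\lambda\|<\delta$. By convexity, it is the only such critical point, and it is a minimum. Both $y_\lambda(v)$ and $\dd y_\lambda(v)$ are continuous in $(\lambda,v)$, and
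\[
y_\lambda(0)=x_\lambda,\qquad \dd y_\lambda(0)=S_\lambda^{-1}P_\lambda^*,\qquad y_\lambda(kv)=k\cdot y_\lambda(v)\quad(k\in K),
\]
the last identity holding by uniqueness.

The map $A_\lambda=A(x_\lambda)\colon\mathfrak m\to V$ is $K$-equivariant, and we claim that it is injective. It sends $\zeta$ to $P_\lambda\xi$, where $\xi$ is the initial velocity of the curve $\exp(t\zeta)\cdot x_\lambda$. This curve consists of critical points, so $L_\lambda\xi=0$ and $S_\lambda\xi=P_\lambda^*A_\lambda\zeta$. Thus $A_\lambda\zeta=0$ implies $\xi=0$. The velocity $\dd\phi_{\exp(t\zeta)}(x_\lambda)\xi$ then vanishes for all $t$, so $\zeta\in\mathfrak k\cap\mathfrak m=\{0\}$.

Define the $K$-invariant functions
\[
h_\lambda(v)=F_\lambda(y_\lambda(v),v)+\tfrac12|A_\lambda^*v|^2.
\]
Since $y_\lambda(v)$ is critical for $F_\lambda(\cdot,v)$,
\begin{equation}\label{eq:grad}
\nabla h_\lambda(v)=A_\lambda A_\lambda^*v-w,\qquad\text{where }w=p(y_\lambda(v))-p(x_\lambda)-v.
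\end{equation}
So $h_\lambda$ is a continuous path of $\mathcal C^2$ functions, with $h_\lambda(0)=0$ and $\nabla h_\lambda(0)=0$.

\smallskip
\emph{Step 2: their critical points.}
Write $y=y_\lambda(v)$. As $\ff_\lambda$ is constant on orbits and $y$ is a minimum, the function $t\mapsto|p(\exp(t\zeta)\cdot y)-p(x_\lambda)-v|^2$ has a local minimum at $t=0$, for each $\zeta\in\mathfrak m$. Hence $A(y)^*w=0$. If $\nabla h_\lambda(v)=0$, this reads $A(y)^*A_\lambda A_\lambda^*v=0$. For small $v$, the map $A(y)^*A_\lambda$ is close to $A_\lambda^*A_\lambda$, hence invertible. Therefore $A_\lambda^*v=0$ and $w=0$. Since $\Psi_\lambda(y,v)=0$, we have shown that $\nabla h_\lambda(v)=0$ implies
\begin{equation}\label{eq:crit}
\dd\ff_\lambda(y)=0,\qquad v=p(y)-p(x_\lambda),\qquad A_\lambda^*v=0.
\end{equation}

\smallskip
\emph{Step 3: the endpoints.}
Let $\lambda\in\{a,b\}$, and drop it from the notation, so that $A$ means $A_\lambda$. By \eqref{eq:grad}, the Hessian of $h$ at $0$ is $E+AA^*$, where $E=1-PS^{-1}P^*$ is symmetric and equivariant. Completing the square gives
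\begin{equation}\label{eq:hess}
\langle Ev,v\rangle=\min_{\xi\in B_2}\big(Q(\xi)+|P\xi-v|^2\big),\qquad\text{attained at }\xi=S^{-1}P^*v.
\end{equation}
We have $Ev=0$ exactly when $v=P\xi$ with $S\xi=P^*P\xi$, that is, with $L\xi=0$. By (a), it follows that $\Ker E=A(\mathfrak m)$. Decompose $V=V^-\oplus A(\mathfrak m)\oplus V^+$ according to the sign of $E$. Since $AA^*$ is positive definite on $A(\mathfrak m)$ and vanishes on $V^\pm$, the Hessian of $h$ is nondegenerate, with negative eigenspace $V^-$.

If $0\ne\xi\in N$, then $Q(\xi)\le0$. So $P\xi\ne0$, because $S$ is positive, and $\langle EP\xi,P\xi\rangle\le0$ by \eqref{eq:hess}. Thus $P$ induces an equivariant injection $N\to V/V^+$. Conversely, if $0\ne v\in V^-\oplus A(\mathfrak m)$, then \eqref{eq:hess} shows that $\xi=S^{-1}P^*v$ is nonzero and has $Q(\xi)\le0$. By (S5), $\dim V/V^+\le\dim N$. We obtain equivalences of representations
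\begin{equation}\label{eq:reps}
N_a\cong V_a^-\oplus\mathfrak m,\qquad N_b\cong V_b^-\oplus\mathfrak m.
\end{equation}

\smallskip
\emph{Step 4: conclusion.}
By (b) and \eqref{eq:reps}, the spheres $S^{V_a^-}$ and $S^{V_b^-}$ are not $K$-homotopy equivalent. Applying Proposition~\ref{prop:finite} on smaller and smaller balls, we find $\lambda_n\to\lambda_*$ and $0\ne v_n\to0$ with $\nabla h_{\lambda_n}(v_n)=0$. By Step~3 and the Implicit Function Theorem, $\lambda_*\ne a,b$. By \eqref{eq:crit}, the points $z_n=y_{\lambda_n}(v_n)\to x_{\lambda_*}$ are critical for $\ff_{\lambda_n}$.

Suppose that equivariant bifurcation does not occur at $\lambda_*$. Then $z_n=g_n\cdot x_{\lambda_n}$ for large $n$, with $g_n\in G$, and
\begin{equation}\label{eq:near}
g_nK\longrightarrow K\quad\text{in }G/K.
\end{equation}
This is immediate for proper actions; the isometric case is checked in Subsection~\ref{sub:iso}. We can thus write $z_n=\exp(\zeta_n)\cdot x_{\lambda_n}$, with $\zeta_n\to0$ in $\mathfrak m$. By \eqref{eq:crit},
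\[
0=A_{\lambda_n}^*v_n=\Big(\int_0^1A_{\lambda_n}^*\,A\big(\exp(t\zeta_n)\cdot x_{\lambda_n}\big)\,\dd t\Big)\zeta_n.
\]
The integral converges to the invertible map $A_{\lambda_*}^*A_{\lambda_*}$. So, for large $n$, we get $\zeta_n=0$ and hence $v_n=0$, a contradiction.
\end{proof}

\subsection{Non proper actions}\label{sub:iso}
We verify \eqref{eq:near} for isometric actions, writing $x_*=x_{\lambda_*}$. A critical point $y$ of $\ff_\lambda$ near $x_\lambda$ equals $y_\lambda(p(y)-p(x_\lambda))$, by the uniqueness in Step~1. So, if $B\subset U$ is a small closed ball about $x_*$, there is a compact set $Z\subset B$ containing all critical points of $\ff_\lambda$ in $B$, for all $\lambda$ near $\lambda_*$.

Consider the path of critical points $g_n\cdot x_\lambda$, as $\lambda$ runs from $\lambda_n$ to $\lambda_*$. While in $B$, it lies in $Z$, and its $d$-distance from $x_*$ is at most $d(x_\lambda,x_{\lambda_n})+d(z_n,x_*)$, which tends uniformly to $0$. On the compact set $Z$, the distance $d$ induces the given topology. Hence, for large $n$, the path never reaches $\partial B$, and $g_n\cdot x_*\to x_*$.

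As there is no bifurcation at $\lambda_*$, for small $B$ the set $B\cap(G\cdot x_*)$ is the critical set of $\ff_{\lambda_*}$ in $B$, which is compact. So the orbit is locally compact. When a second countable locally compact group acts continuously and transitively on a locally compact Hausdorff space, that space is homeomorphic, via the orbit map, to the quotient by the isotropy group \cite[Ch.~II, Thm~3.2]{Helgason}. This gives \eqref{eq:near}.\qed

\section{Remarks on the hypotheses and counter-examples}\label{sec:hyp}

Assumptions (S1)--(S3), and (a), (b) of Theorem~\ref{thm:main}, are those of \cite[\S4]{BPS}, minus the connection. We comment on the other three.

\subsection{The lifted action}
In \cite[\S4]{BPS}, the action is required to extend to $B_0$ and $H$ so that the gradient is equivariant. Assumption (S4) is this requirement in the form used in the proof there: a fiberwise linear lift preserving the inner product, see \cite[App.~A, (c), (e), (f)]{BPS}. We understand the lift to have the same regularity as the action. In particular, (S4) holds for $H$-orthogonal linear actions that are strongly continuous on $B_0$, as in the setting of \cite{SW}.

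\subsection{The spectral condition}
The operators $L_\lambda$ are taken to be Fredholm in the introduction of \cite{BPS}, they have index zero in \cite[Rem.~4.4]{BPS}, and $\dim N_\lambda$ is identified with the Morse index just before \cite[Thm~4.5]{BPS}. Assumption (S5) records these conventions. Merely counting eigenvalues, as in hypothesis (a) of \cite[Thm~4.3]{BPS}, would not be enough.

\begin{example}
Let $G=\{1\}$, $B_2=B_0=H=L^2([0,1])$, and $\ff_\lambda(\xi)=\frac12\langle L_\lambda\xi,\xi\rangle$, where $(L_\lambda\xi)(t)=-(1+t)\xi(t)-\lambda\int_0^1\xi$ and $\lambda\in[0,1]$. The eigenvalues of $L_\lambda$ are the solutions $\mu<-2$ of $\lambda\int_0^1(-\mu-1-t)^{-1}\dd t=1$. There is none for $\lambda=0$, and exactly one, which is simple, for $\lambda>0$. So $\dim N_0\ne\dim N_1$. But every $L_\lambda$ is invertible, and there is no bifurcation.
\end{example}

\subsection{Separation of orbits and local actions}
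The theorem is announced in the introduction of \cite{BPS} for compact $G$, in which case (c) is automatic. In \cite[\S4]{BPS}, the group may be non compact. Then (c) holds, with the distance of $H$, when the extended action on $H$ is by isometries, in keeping with the invariance of the inner product in \cite[App.~A]{BPS}.

Hypothesis (c) serves only to obtain \eqref{eq:near}, and the rest of the proof involves only group elements near $K$. Thus, for an arbitrary action, or a local action as in \cite[\S3.1]{BPS}, we still get critical points $z_n\to x_{\lambda_*}$ that cannot be written as $g_n\cdot x_{\lambda_n}$ with $g_nK\to K$, even along a subsequence. In particular, the theorem holds for the restriction of a proper action to an open set. Without some condition ensuring \eqref{eq:near}, we claim only this weaker conclusion. For general local actions, to which \cite[Rem.~4.6]{BPS} extends the theorem, the full conclusion can in fact fail.

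\begin{example}
On $\R^4$, for $\lambda\in[-1,1]$, let
\[
\ff_\lambda(u,w,s,t)=u^3-3uw^2+3\lambda^2u+(u+w)s^2+(u-w)t^2.
\]
Let $G$ be generated by the nice group $K=\mathbb Z_2\times\mathbb Z_2$ of sign changes of $s$ and $t$, and by $\sigma(u,w,s,t)=(u,-w,t,s)$. Consider the local action with domain $(K\times\R^4)\cup\big(G\times(\R^4\setminus\{0\})\big)$. Every $x_\lambda=(0,\lambda,0,0)$ has isotropy $K$, and the quadratic part of $\ff_\lambda$ at $x_\lambda$ is $\lambda(-6uw+s^2-t^2)$. So the endpoints are nondegenerate, and their negative isotropy representations are inequivalent.

If $\partial_s\ff_\lambda=\partial_t\ff_\lambda=0$ and $(s,t)\ne0$, then $u^2=w^2$, which gives $\partial_u\ff_\lambda>0$. It follows that the only critical points are $(0,\pm\lambda,0,0)$, and these lie on the orbit of $x_\lambda$.
\end{example}

\appendix
\section{Uniform smoothness of continuous actions}\label{app}

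The following is a standard category argument, in the spirit of \cite{Montgomery,ChMa}.

\begin{lem}
For a continuous local action of a Lie group by diffeomorphisms $\phi_g$ on an open subset of a Banach space, $\|\dd\phi_g(z)\|$ and $\|\dd^2\phi_g(z)\|$ are locally bounded functions of $(g,z)$.
\end{lem}

\begin{proof}
Fix $(g_0,z_0)$ in the domain, and a small open neighborhood $W$ of $1$. For large $n$, let $E_n$ be the set of $g\in W$ for which both norms are at most $n$ on the ball of radius $1/n$ about $z_0$. These bounds can be expressed through first and second differences of $\phi_g$, so $E_n$ is closed in $W$. The $E_n$ cover $W$, so by Baire's theorem one of them has an interior point $g_1$. For $(g,z)$ near $(g_0,z_0)$, apply the chain rule to $\phi_g=(\phi_{g_0}\circ\phi_{g_1^{-1}})\circ\phi_{g_1g_0^{-1}g}$. The first factor is a fixed smooth map, and $g_1g_0^{-1}g\in E_n$.
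\end{proof}

Apply the lemma to the lifted action in (S4). For fixed $e\in B_0$, the maps $g\cdot y$ and $\dd\phi_g(y)^*e=\rho_{g^{-1}}(g\cdot y)e$ are continuous in $(g,y)$, and their first two derivatives in $y$ are locally bounded. By Taylor's formula, their difference quotients in $y$ converge uniformly for $g$ in a compact set, and their first derivatives are locally Lipschitz in $y$, with the same uniformity. Hence the integrals in the proof of Proposition~\ref{prop:p} are of class $\mathcal C^1$ and can be differentiated under the integral sign.

\end{document}
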